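\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\centerline{\bf Excitation Spectrum of the Quantum Hall System on the Torus}
\centerline{\bf and the Ruijsenaars Model}
\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare the spectrum of the fractional quantum Hall system on the torus with
that of the compact Ruijsenaars model, which Gorsky, Kogan and Korthals Altes
proposed as its Morita dual description. We take $N$ electrons in the Laughlin
phase $1/m$, with any number of quasiholes, in a potential $V$ that varies in
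one direction. It is proved that the $k$-th Hall level and the $k$-th level of
the corresponding Ruijsenaars Hamiltonian differ by at most
$22\,m(m-1)N\ell^2\max|V''|$, where $\ell$ is the magnetic length. This holds
for every $k$, every $N$, every flux and every shape of the torus. If $V$ varies
on the scale of the torus, the error stays bounded in the thermodynamic limit,
while at finite quasihole density the width of the spectrum is proportional to
$N$. The result extends to the multilayer states at the Jain filling fractions.
The proof uses the Knizhnik--Zamolodchikov--Bernard equation and a bound on its
departure from unitarity.
\end{abstract}

\section{Introduction}

Noncommutative Chern--Simons theory was proposed as a description of the
fractional quantum Hall effect (FQHE) in \cite{susskind}. Its versions with
finitely many electrons, on the plane and on the cylinder, are matrix models
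which reduce to Calogero type systems \cite{poly}. On the plane their states are
in one-to-one correspondence with the Laughlin states \cite{hvr}, but the
correspondence is not unitary \cite{ks}. For a quadratic potential this does not
affect the spectrum, since the energy is then fixed by the angular momentum. For
other potentials no symmetry forces the two spectra to agree.

The torus was considered by Gorsky, Kogan and Korthals Altes \cite{gkk}. They
used Morita duality to pass to the commutative $U(N)$ Chern--Simons theory with
a Wilson line, which is equivalent to the compact trigonometric Ruijsenaars
model \cite{gn}, and argued that this model describes $N$ electrons on the
torus. The comparison of its spectrum with that of the Hall system was left as
an open problem. On the torus there is no quadratic potential, so the difficulty
mentioned above cannot be avoided.

The Ruijsenaars side of the problem is solved \cite{vdv}. On the Hall side one
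has to diagonalize the potential in the space of Laughlin states with
quasiholes. At finite quasihole density this space has a dimension exponential
in $N$, and its scalar product is given by Coulomb gas integrals. The answer is
known when the torus is thinner than the magnetic length \cite{thin}, and for a
droplet in an extremely steep potential \cite{fs}. Small systems and states with
few quasiholes have also been studied \cite{cs,few}. For smooth potentials on
the plane, the incompressibility estimates of \cite{lry} give the lowest level
with an error $o(N)$. The recent proof of the Laughlin gap on the sphere
\cite{gap} separates the quasihole space from the other states, but does not
describe the levels inside it. We know of no earlier result that controls the
excited levels at finite quasihole density on a thick torus.

In this paper we show that the Ruijsenaars model gives all these levels, one by
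one. If $E_k$ and $R_k$ are the ordered Hall and Ruijsenaars levels, then
\beq
|E_k-R_k|\le 22\,m(m-1)\,N\ell^2\max|V''| .
\label{intro}
\eeq
For a fixed profile of the potential and a fixed shape of the torus, the right
hand side is bounded uniformly in $N$. The same derivation covers the multilayer
states with the Jain $K$ matrix, which were discussed in \cite{gkk} in terms of
branes. No assumption about screening or about an energy gap is made.

Our tool is the Knizhnik--Zamolodchikov--Bernard (KZB) equation \cite{bernard}.
Its theta function solutions are the affine Jack polynomials of Etingof and
Kirillov \cite{ek}, and it was related to Laughlin states in \cite{hou}. The idea
of generating the torus Laughlin state from its thin torus limit by a two-body
operator appears in \cite{zns}, with a different operator. What we add is a pair
of estimates. The KZB transport changes the physical norm by at most
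$e^{O(N)}$ per unit hyperbolic length. On the other hand, a change of the
potential energy by $h$ appears only at a high order of the thin torus
expansion, and costs a factor $\exp(-h/\ell^2\max|V''|)$ in probability. The
balance of these two factors gives (\ref{intro}).

In Section 2 we define both systems and state the result. Section 3 maps the
Hall states to the thin torus, and Section 4 bounds the change of the norm along
this map. The spectra are compared in Section 5. Section 6 contains some
consequences and the questions that remain open.

\section{FQHE on the torus and the Ruijsenaars model}

\subsection{The Hall system}

Consider the torus with periods $1$ and $\tau=\tau_1+i\tau_2$, coordinate
$z=x+\tau y$, and $L$ flux quanta. The lowest Landau level consists of entire
functions with $\psi(z+1)=\psi(z)$ and
$\psi(z+\tau)=e^{-\pi iL\tau-2\pi iLz}\psi(z)$. The norm is
\beq
\|\psi\|^2=\sqrt{2L\tau_2}\int_0^1\!\!\int_0^1
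|\psi|^2e^{-2\pi L\tau_2y^2}dx\,dy ,
\eeq
and the orbitals
\beq
\vartheta_n(z)=\sum_{k\equiv n\ ({\rm mod}\ L)}
e^{\pi i\tau k^2/L-2\pi ikz},\qquad n\in\ZZ/L ,
\label{orb}
\eeq
form an orthonormal basis. They satisfy
$4\pi iL\,\partial_\tau\vartheta_n=\partial_z^2\vartheta_n$. Twisted boundary
conditions reduce to the ones above by a translation.

To treat the Laughlin and Jain fractions together we allow $p\ge1$ layers. An
$N$ particle state is
\beq
\Psi=\sum_{n\in(\ZZ/L)^N}c(n)\,\vartheta_{n_1}(z_1)\cdots\vartheta_{n_N}(z_N),
\qquad c(n)\in(\CC^p)^{\otimes N},
\label{state}
\eeq
and $\|\Psi\|^2=\|c\|^2=\sum_n|c(n)|^2$. Fix an integer $s\ge1$, the flux
attached to each particle, and assume that
\beq
L_*=L-sN\ge1 .
\eeq
Let $\cZ(\tau)$ be the space of states which vanish at least to order $s$ at
every $z_i=z_j$, and which are multiplied by $(-1)^{s+1}$ when the coordinates
and layers of two particles are exchanged. The particles are fermions for even
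$s$ and bosons for odd $s$. These are the zero energy states of the repulsive
pseudopotentials with relative angular momenta below $s$ \cite{haldane}.

For $p=1$ the symmetry raises the order of vanishing to $m=s+1$. Then $\cZ$ is
the space of Laughlin states $1/m$ with $L-mN$ quasiholes. For general $p$ it is
the space of Halperin states with the Jain matrix $K_{ab}=\delta_{ab}+s$,
together with their quasiholes.

We add a real potential $V=f(y)$, where $f$ has period one and is twice
continuously differentiable. Since $\tau$ is arbitrary, the equipotential lines
may follow any primitive cycle. The Hall Hamiltonian is
\beq
\hat V=P\sum_{i=1}^Nf(y_i)\,P \quad\mbox{on }\cZ(\tau),
\eeq
where $P$ is the orthogonal projector on $\cZ(\tau)$. Its eigenvalues
$E_1\le E_2\le\dots$ are the levels which stay finite when the repulsion becomes
infinitely strong.

The physical distance across the equipotential lines is
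$\ell\sqrt{2\pi L\tau_2}\;y$. With $\|f''\|=\max|f''|$, our small parameter is
therefore
\beq
\eps=\ell^2\max|V''|=\frac{\|f''\|}{2\pi L\tau_2}.
\label{eps}
\eeq
The matrix of $f(y)$ in the basis (\ref{orb}) is diagonal. Its $n$-th entry is
the average of $f$ over a Gaussian with center $n/L$ and variance
$1/(4\pi L\tau_2)$, so it differs from $f(n/L)$ by at most $\eps/4$. Hence
\beq
\|\hat V-PXP\|\le N\eps/4,\qquad X(n)=\sum_{i=1}^Nf(n_i/L),
\label{smear}
\eeq
where $X$ acts on $c(n)$ by multiplication. In general $X$ does not preserve
$\cZ(\tau)$.

\subsection{The Ruijsenaars spectrum}

Let us recall the solution of the quantum model \cite{vdv}, keeping the center
of mass. The flux $L$ plays the role of the shifted level $\kappa+N$ of
\cite{gkk}, and the coupling is $m$. Put $q=e^{2\pi i/L}$ and $t=q^m$. The wave
functions are defined on those $N$-element subsets $\{n_i\}$ of $\ZZ/L$ in which
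all cyclic gaps between neighbors are at least $m$. The commuting Hamiltonians
are
\beq
D_r=t^{r(r-1)/2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}
\frac{tY_i-Y_j}{Y_i-Y_j}\ \prod_{i\in I}e^{\partial/\partial n_i},
\qquad Y_i=q^{n_i},\quad r=1,\dots,N.
\eeq
A coefficient vanishes whenever the shift would create a gap smaller than $m$.

Take an allowed subset $S=\{L>a_1>\dots>a_N\ge0\}$ and put
$\lambda_i=a_i-m(N-i)$. This is a partition with $\lambda_1-\lambda_N\le L-mN$.
For such partitions the Macdonald polynomial $P_\lambda(Y;q,t)$ is well defined
and is nonzero at $Y_i=t^{N-i}$ (see \cite{vdv}; for $L=mN$ it is a monomial).
Its eigenvalue under $D_r$ is the elementary symmetric function
$e_r(q^{a_1},\dots,q^{a_N})$. Different $S$ give different sets of eigenvalues,
so these functions form an eigenbasis.

To each $f$ there thus corresponds a Hamiltonian $H_f$, a function of the $D_r$,
with eigenvalues
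\beq
X(S)=\sum_{n\in S}f(n/L).
\label{RS}
\eeq
For $f=2\cos2\pi y$ it is $D_1+D_{N-1}D_N^{-1}$. Up to a similarity
transformation and a constant shift of the momenta, this is the quantum version
of the Hamiltonian $H_+$ of \cite{gkk}. The levels are sums of cosines, as
stated there, but the quantum numbers must be at least $m$ apart.

\subsection{Jain fractions and the statement of the result}

For general $p$, call an $N$-element subset $S\subset\ZZ/L$ a {\em pattern} if
all its cyclic gaps are at least $s$. A {\em string} is a maximal sequence of
neighbors separated by gaps exactly $s$, and its length is the number of its
points. Since $L>sN$, no string closes on itself. Put
\beq
g(S)=\prod_{\rm strings}\binom{p}{{\rm length}} .
\label{mult}
\eeq
Such patterns are familiar from the thin torus limit of the Halperin states
\cite{sy}. Let $R_1\le R_2\le\dots$ be the numbers $X(S)$, each repeated $g(S)$
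times. For $p=1$ we have $g(S)=1$ if all gaps are at least $m=s+1$, and $g(S)=0$
otherwise. In that case the $R_k$ are exactly the levels of $H_f$.

The result of this paper is the following.

\medskip
{\it For all $N,s,p\ge1$, all $L>sN$, all $\tau$ and all $f$ as above, the lists
$E_k$ and $R_k$ have the same length, and for every $k$
\beq
|E_k-R_k|\le\delta,\qquad \delta=22\,s(s+p)\,N\eps .
\label{main}
\eeq
Moreover, there is a direct sum decomposition $\cZ(\tau)=\bigoplus_S\cZ_S$,
independent of $f$ and with $\dim\cZ_S=g(S)$, such that
\beq
\|(\hat V-X(S))\Psi\|\le\delta\,\|\Psi\|\qquad\mbox{for all }\Psi\in\cZ_S .
\label{joint}
\eeq}

For $p=1$ the bound (\ref{main}) is (\ref{intro}). The bound (\ref{joint}) says
that a single basis approximately diagonalizes the counterparts of all the
Ruijsenaars integrals. The subspaces $\cZ_S$ need not be orthogonal, so
(\ref{main}) does not follow from (\ref{joint}).

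Both statements are trivial for constant $f$. They are also trivial for
$\tau_2<1/L$, because then $\max f-\min f\le\|f''\|/8\le\eps$. We may therefore
assume that $\eps>0$ and that the given torus has $\tau_2\ge1/L$.

\section{Mapping to the thin torus}

In this section we construct an isomorphism between the space of patterns and
$\cZ(\tau)$. It is given by a power series in
$$
\xi=e^{2\pi i\tau/L}.
$$
Most of the construction is known in other forms \cite{ek,thin,sy,bk}. We derive
it in full because the exact powers of $\xi$ are needed later.

\subsection{The number of states}

Let $\theta(z)$ be the odd Jacobi theta function, with $\theta(z+1)=-\theta(z)$
and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. The elements of
$\cZ(\tau)$ have the form $\Psi=F\prod_{i<j}\theta(z_i-z_j)^s$, where $F$ is
entire and antisymmetric under the exchange of particles. Put
$Q_{ij}=L_*\delta_{ij}+s$ and $\eta=(-1)^{s(N-1)}$. The boundary conditions
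become
$$
F(z+e_i)=\eta F(z),\qquad
F(z+\tau e_i)=\eta\,e^{-\pi i\tau Q_{ii}-2\pi i(Qz)_i}F(z).
$$
The matrix $Q$ is positive, since its eigenvalues are $L_*$ and $L$. The general
solution is
\beq
F=\sum_k a(k)\,e^{\pi i\tau\,k\cdot Q^{-1}k-2\pi i\,k\cdot z},\qquad
a(k+Qe_i)=\eta\,a(k),
\label{theta}
\eeq
where $k_i\in\ZZ+s(N-1)/2$. The conditions on $a$ do not involve $\tau$. Hence
$\cZ(\tau)$ has a basis which is holomorphic in the whole upper half plane.

Let us find the trace of a permutation $\varpi$, with cycles of lengths
$l_1,\dots,l_r$, on the scalar solutions $a$. Only the classes of $k$ with
$\varpi k-k=Qv$, $v\in\ZZ^N$, contribute. Summing the components gives
$L\sum v_i=0$, so each class contributes $\eta^{\sum v_i}=1$.

The number of these classes is the order of the kernel of $\varpi-1$ on the
finite group $\ZZ^N/Q\ZZ^N$, which equals the order of the cokernel. The
cokernel is the quotient of $\ZZ^r$ by the matrix
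$L_*\delta_{\alpha\beta}+sl_\alpha$, whose determinant is $L\,L_*^{r-1}$. The
trace on the layer indices is $p^r$. Projecting on the antisymmetric part we get
\beq
\dim\cZ(\tau)=\frac{L}{L_*}\,\frac1{N!}\sum_\varpi{\rm sgn}(\varpi)\,
(pL_*)^{r(\varpi)}=\frac{L}{L_*}\binom{pL_*}{N}.
\label{dim}
\eeq
At the maximal filling $N/L=p/(sp+1)$ this is the expected degeneracy $sp+1$.

The patterns give the same number. Cover each string of length $l$ by a block of
$sl+1$ sites which starts at its first point. Regard every remaining site as a
block with $l=0$. This identifies the patterns with the tilings of $\ZZ/L$ by
$L_*$ blocks. A tiling with one marked block is specified by the starting site
of that block and the sequence $l_1,\dots,l_{L_*}$. Therefore
\beq
L_*\sum_Sg(S)=L\sum_{l_1+\dots+l_{L_*}=N}\ \prod_\alpha\binom{p}{l_\alpha}
=L\binom{pL_*}{N}.
\label{count}
\eeq

\subsection{The KZB equation in the orbital basis}

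Let $\sigma_{ij}$ exchange the layer indices of particles $i$ and $j$, and
consider
\beq
\nabla=4\pi iL\,\partial_\tau-\sum_i\partial_{z_i}^2
-2\sum_{i<j}s(s+\sigma_{ij})\,(\log\theta)''(z_i-z_j).
\label{kzb}
\eeq
For $p=1$ this is the KZB operator with coupling $m(m-1)$ \cite{ek}. For $p>1$
it has the exchange coupling of the spin Calogero model \cite{spin}.

We first check that $\nabla$ maps a holomorphic family $\Psi(\tau)\in\cZ(\tau)$
to another such family. Put $u=z_1-z_2$ and keep $z_1+z_2$ fixed. By the
exchange symmetry, the component of $\Psi$ with $\sigma_{12}=\sigma$ is $u^M$
times an even holomorphic function of $u$, where
\beq
M=s\quad(\sigma=-1),\qquad M=s+1\quad(\sigma=+1).
\label{M}
\eeq
In both cases $s(s+\sigma)=M(M-1)$. Near a generic point of $u=0$, the only
terms of $\nabla$ that could lower the order of vanishing are
$-2\partial_u^2+2M(M-1)/u^2$. This operator annihilates $u^M$ and sends the
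higher terms $u^{M+2},u^{M+4},\dots$ to $O(u^M)$. So $\nabla\Psi$ is entire and
vanishes to order $s$ on all the diagonals.

The operator $\nabla$ respects the exchange symmetry. It also respects the
boundary conditions: its first two terms act on (\ref{state}) as
$c\mapsto4\pi iL\,dc/d\tau$, and $(\log\theta)''$ is elliptic.

In the holomorphic basis of Section 3.1 the equation $\nabla\Psi=0$ is thus a
linear ordinary differential equation. Through each element of $\cZ(\tau)$ passes
a solution which is defined on the upper half plane and stays in $\cZ$. We call
these solutions {\em flat states}.

Let us write the equation for the coefficients $c$. With $w=e^{2\pi iu}$ we have,
for $|\xi|^L<|w|<1$,
$$
U(u)\equiv\frac{(\log\theta)''(u)}{4\pi^2}
=\sum_{l\in\ZZ}\frac{\xi^{Ll}w}{(1-\xi^{Ll}w)^2}
=\sum_{j\ge1}j\Big(\sum_{l\ge0}\xi^{Llj}w^j+\sum_{l\ge1}\xi^{Llj}w^{-j}\Big).
$$
A function of two particles has the Fourier series
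$$
\sum_{k_1,k_2\in\ZZ}c(k_1,k_2)\,\xi^{(k_1^2+k_2^2)/2}\,
e^{-2\pi i(k_1z_1+k_2z_2)},
$$
with $c$ periodic modulo $L$. Multiplication by $w^j$ replaces $c(k_1,k_2)$ by
$\xi^{j(j+k_1-k_2)}c(k_1+j,k_2-j)$.

If the function has a double zero at $u=0$, its product with $U$ lies again in
the lowest Landau level. The coefficients of the product are then periodic, and
can be read off at $0\le k_1-k_2<L$. This gives
\begin{eqnarray}
(U_{12}c)(n_1,n_2)&=&\sum_{j\ge1}\ \sum_{a\ge0,\ a\equiv n_1-n_2}
j\,\xi^{j(j+a)}\,c(n_1+j,n_2-j)\nonumber\\
&&+\ \sum_{j\ge1}\ \sum_{a\ge1,\ a\equiv n_2-n_1}
j\,\xi^{j(j+a)}\,c(n_1-j,n_2+j),
\label{U}
\end{eqnarray}
with congruences modulo $L$. We use (\ref{U}) as the definition of $U_{12}$ on
all arrays $c$, and define $U_{ij}$ in the same way.

The only component in (\ref{M}) without a double zero has $M=1$, and it is
annihilated by $s+\sigma_{ij}$. Since $4\pi iL\,\partial_\tau=
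-8\pi^2\xi\partial_\xi$, flat states satisfy
\beq
\xi\frac{dc}{d\xi}=-\cM(\xi)\,c,\qquad
\cM(\xi)=\sum_{i<j}s(s+\sigma_{ij})\,U_{ij}=\sum_{d\ge1}\cM_d\,\xi^d .
\label{ode}
\eeq
The series converges for $|\xi|<1$ and has no constant term, so (\ref{ode}) is
regular in the whole unit disc. Every flat state is therefore a convergent
series $c=\sum_{d\ge0}c_d\,\xi^d$. It is determined by $c_0$ through
\beq
d\,c_d=-\sum_{d'=1}^d\cM_{d'}\,c_{d-d'} .
\label{rec}
\eeq

\subsection{Patterns as initial data}

Let us find which $c_0$ occur. Fix the orbitals of particles $3,\dots,N$ and
take the component of a flat state with $\sigma_{12}=\sigma$. Choose integers
$k_1,k_2$ with $r=k_1-k_2$ in the range $0\le r<M$. The part of the Fourier
series with total momentum $k_1+k_2$ is proportional to
$$
\sum_{j\in\ZZ}c(k_1+j,k_2-j)\,\xi^{j(j+r)}w^{-j},
$$
and it vanishes to order $M$ at $w=1$. Hence the sum is zero if $w^{-j}$ is
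replaced by any polynomial in $j$ of degree below $M$.

Take the polynomial $(j+1)(j+2)\cdots(j+r)$. It removes the terms with
$-r\le j\le-1$, and all other terms with $j\ne0$ carry positive powers of $\xi$.
In the limit $\xi\to0$ we find $c_0(k_1,k_2)=0$ for this component.

By (\ref{M}), the array $c_0$ is thus supported on patterns, and it is
antisymmetric in the layer indices within each string. Let $\cA_S$ be the space
of arrays which have this antisymmetry, have the exchange symmetry of $\cZ$, and
are supported on the orderings of $S$. Clearly $\dim\cA_S=g(S)$. The map
$c\mapsto c_0$ from flat states to $\bigoplus_S\cA_S$ is injective by
(\ref{rec}). By (\ref{dim}) and (\ref{count}) it is bijective.

We have obtained, for every $\tau$, an isomorphism
\beq
\bigoplus_S\cA_S\longrightarrow\cZ(\tau),\qquad c_0\mapsto c(\tau).
\label{iso}
\eeq
The subspace $\cZ_S$ of Section 2.3 is defined as the image of $\cA_S$.

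\section{The norm of flat states}

The map (\ref{iso}) is not unitary in general. In this section we show that
every nonzero flat state obeys
\beq
\big|\,d\log\|c\|\,\big|\le6\,s(s+p)\,N\,\frac{|d\tau|}{\tau_2}
\qquad\mbox{in the region }\tau_2\ge\frac1{2L}.
\label{lip}
\eeq

It is convenient to use the coordinate $\zeta=bz$, where $b=\sqrt{\pi L/\tau_2}$.
The period lattice becomes $\Lambda=b(\ZZ+\tau\ZZ)$, the area becomes $\pi L$,
and the weight in the norm becomes $e^{-2({\rm Im}\,\zeta)^2}$. Put
$$
B(\zeta)=\partial_\zeta^2\log\theta(\zeta/b),\qquad
W=\sum_{i\ne j}(s+\sigma_{ij})\,B(\zeta_i-\zeta_j).
$$
By (\ref{kzb}), the array $dc/d\tau$ represents the state
$sW\Psi/(4i\tau_2)$. So (\ref{lip}) will follow if we show that
\beq
|\langle W\rangle|\le24\,(s+p)\,N
\label{W}
\eeq
in every normalized state of $\cZ(\tau)$.

\subsection{Bounds on the density}

Let $\rho_1$ and $\rho_2$ be the one- and two-particle densities with respect to
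$d^2\zeta$, summed over layers. In a normalized state their integrals are $N$
and $N(N-1)$. Introduce
\beq
\Gamma(\zeta)=\sum_{\omega\in\Lambda}e^{-|\zeta+\omega|^2}
=\frac1L\sum_ke^{-|k|^2/4}\,e^{ik\cdot\zeta},\qquad
\gamma=\Gamma(0)=\max\Gamma .
\label{Gamma}
\eeq
Here $k$ runs over the reciprocal lattice and
$k\cdot\zeta={\rm Re}(\bar k\zeta)$. Summing over the rows of $\Lambda$ gives
\beq
\gamma\le\Theta(L\tau_2)\,\Theta(L/\tau_2),\qquad
\Theta(x)=\sum_{n\in\ZZ}e^{-\pi xn^2}=x^{-1/2}\,\Theta(1/x).
\label{gamma}
\eeq
The function $\Theta$ decreases, with $\Theta(1/2)<1.42$ and $\Theta(1)<1.09$.

Consider first one particle. Around any point $\zeta'$ its density can be
written as $\rho_1(\zeta)=|G(\zeta)|^2e^{-|\zeta-\zeta'|^2}$, with $G$ entire.
The mean value inequality gives, for a normalized state,
$$
\rho_1(\zeta')\le\frac2\pi\int_\CC|G|^2e^{-2|\zeta-\zeta'|^2}d^2\zeta
=\frac2\pi\int_{\CC/\Lambda}\rho_1(\zeta)\,\Gamma(\zeta-\zeta')\,d^2\zeta
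\le\frac{2\gamma}\pi .
$$
So the weighted value of a wave function at $\zeta'$ is its scalar product with
a coherent state $\chi$, and $\|\chi\|^2\le2\gamma/\pi$.

Now let $\Phi$ be any many-particle state which vanishes on the diagonals. Let
$\Pi_i$ project the orbital of particle $i$ on $\chi$. Then $\Pi_i\Pi_j\Phi=0$
for $i\ne j$. Since these projectors commute,
$\sum_i\|\Pi_i\Phi\|^2\le\|\Phi\|^2$. The density of $\Phi$ at $\zeta'$ is
therefore
\beq
\|\chi\|^2\sum_i\|\Pi_i\Phi\|^2\le\frac{2\gamma}{\pi}\,\|\Phi\|^2 .
\label{rho1}
\eeq

Apply (\ref{rho1}) to the state obtained from $\Psi\in\cZ$ by fixing one
coordinate at $\zeta'$. It gives
$\rho_2(\zeta,\zeta')\le(2\gamma/\pi)\rho_1(\zeta')$. Moreover,
$\rho_2(\zeta,\zeta')=\|G(\zeta)\|^2e^{-|\zeta-\zeta'|^2}$, where $G$ is now an
entire vector valued function with $G(\zeta')=0$. The Schwarz lemma in the disc
$|\zeta-\zeta'|\le1$ then yields
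\beq
\rho_2(\zeta,\zeta')\le\frac{2\gamma}\pi\,\rho_1(\zeta')\,
\min\big(1,\;e\,|\zeta-\zeta'|^2\big)\qquad\mbox{for all }\zeta,\zeta'\in\CC .
\label{rho2}
\eeq

\subsection{The bound on the Calogero potential}

Suppose first that $1/(2L)\le\tau_2\le L$. Then $\gamma<1.55$ by (\ref{gamma}).
The function $B$ decays only as $\zeta^{-2}$, so an estimate of its absolute
value would lose a factor $\log L$. We separate short and long distances by the
Ewald method.

The function $\log|\theta(\zeta/b)|^2-2({\rm Im}\,\zeta)^2/L$ is periodic, and
$\partial_\zeta\partial_{\bar\zeta}$ maps it to $\pi\delta^2(\zeta)-1/L$. Up to
a constant it therefore equals
$$
-\frac1L\int_0^\infty d\alpha\sum_{k\ne0}e^{-\alpha|k|^2/4}\,e^{ik\cdot\zeta}.
$$
Applying $\partial_\zeta^2$ to it gives $B+1/L$. We split the integral at
$\alpha=1$ and use Poisson summation for $\alpha<1$. The result is $B=B_0+B_1$,
where
\beq
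B_0=-\sum_{\omega\in\Lambda}
\frac{1+|\zeta+\omega|^2}{(\zeta+\omega)^2}\,e^{-|\zeta+\omega|^2},\qquad
B_1=\frac1L\sum_k\beta_k\,e^{-|k|^2/4}\,e^{ik\cdot\zeta},
\eeq
with $\beta_0=-1$ and $\beta_k=\bar k/k$ for $k\ne0$. In particular
$|\beta_k|=1$.

Write $\zeta_{ij}=\zeta_i-\zeta_j$. Unfolding the lattice sums and using
(\ref{rho2}) we obtain
\beq
\Big\langle\sum_{i\ne j}|B_0(\zeta_{ij})|\Big\rangle
\le\frac{2e\gamma N}\pi\int_\CC(1+|\zeta|^2)\,e^{-|\zeta|^2}d^2\zeta=4e\gamma N,
\qquad
\Big\langle\sum_{i\ne j}\Gamma(\zeta_{ij})\Big\rangle\le2\gamma N .
\label{short}
\eeq

For the long range part we use positivity. Put $T_{ij}=s+\sigma_{ij}$ for
$i\ne j$, and $T_{ii}=s+p$. Let $e^{ab}_i$ be the matrix units acting on the
layer of particle $i$, and let $J^{ab}_k=\sum_ie^{ik\cdot\zeta_i}e^{ab}_i$. For
all positions of the particles,
$$
\sum_{i,j}T_{ij}\,e^{ik\cdot\zeta_{ij}}
=s\Big|\sum_ie^{ik\cdot\zeta_i}\Big|^2+\sum_{a,b}J^{ab}_k\,(J^{ab}_k)^\dagger\ge0 .
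$$
Comparing the Fourier series of $B_1$ with (\ref{Gamma}), we conclude that
$$
\Big|\Big\langle\sum_{i,j}T_{ij}B_1(\zeta_{ij})\Big\rangle\Big|
\le\Big\langle\sum_{i,j}T_{ij}\,\Gamma(\zeta_{ij})\Big\rangle
\le3(s+p)\gamma N .
$$
The last step uses (\ref{short}) and $\|T_{ij}\|\le s+p$. Removing the terms
with $i=j$ from the left hand side costs at most $(s+p)\gamma N$. Adding the
contribution of $B_0$ we get
$$
|\langle W\rangle|\le4(1+e)\,\gamma\,(s+p)N<24\,(s+p)N .
$$

It remains to consider thin tori, $\tau_2>L$. Here (\ref{gamma}) gives
$\gamma<1.19\sqrt{\tau_2/L}$. No splitting is needed, because the terms of
$$
B(\zeta)=-\sum_{l\in\ZZ}\frac{(\pi/b)^2}{\sin^2\pi(\zeta/b+l\tau)}
$$
decay exponentially. We unfold the sum to the strip $|{\rm Re}\,\zeta|\le b/2$,
put $\pi\zeta/b=x+iy$, and use (\ref{rho2}):
$$
\Big\langle\sum_{i\ne j}|B(\zeta_{ij})|\Big\rangle
\le\frac{2e\gamma N}{\pi}\,\frac{b^2}{\pi^2}
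\int_{|x|\le\pi/2}\frac{x^2+y^2}{\sin^2x+\sinh^2y}\,dx\,dy .
$$
Since $\sin^2x\ge4x^2/\pi^2$ and $\sinh^2y\ge y^2$, the integrand is at most
$(\pi^2/4+y^2)/\cosh^2y$. The integral is thus at most $2\pi^3/3$, and the right
hand side is at most $(4\pi e/3)\,\gamma NL/\tau_2<14N$.

This proves (\ref{W}) in all cases, and with it (\ref{lip}).

\section{Comparison of the spectra}

\subsection{Energy distribution of flat states}

Fix a number $E$, and consider a nonzero flat state whose initial value $c_0$ is
supported on configurations with $X(n)\le E$. We show that at the given $\tau$
this state has very little weight on configurations with $X$ well above $E$.

A term of (\ref{U}) connects a pair of orbitals $(n+a,\,n)$ with the pair
$(n+a+j,\,n-j)$. The two values of $X$ differ by
$$
f\Big(\frac{n+a+j}L\Big)-f\Big(\frac{n+a}L\Big)-f\Big(\frac nL\Big)
+f\Big(\frac{n-j}L\Big)
=\int_0^{j/L}\!\!dx\int_0^{(j+a)/L}\!\!dy\ f''\Big(\frac{n-j}L+x+y\Big).
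$$
The absolute value of this is at most $\|f''\|\,j(j+a)/L^2$, and $j(j+a)$ is
exactly the power of $\xi$ carried by the term. So $\cM_d$ changes $X$ by at
most $\|f''\|\,d/L^2$. By induction in (\ref{rec}),
\beq
c_d(n)=0\qquad\mbox{if}\quad X(n)>E+\|f''\|\,d/L^2 .
\label{supp}
\eeq

For $h>0$ let $\Pi_h$ be the projector on the configurations with $X>E+h$, and
put $d_0=hL^2/\|f''\|$. By (\ref{supp}), the series for $\Pi_hc$ contains only
powers of $\xi$ higher than $d_0$. Hence the function
$$
v(\tau')=\log\|\Pi_hc(\tau')\|+\frac{2\pi d_0}{L}\,{\rm Im}\,\tau'
$$
is subharmonic and bounded above in the half plane
${\rm Im}\,\tau'\ge\tau_2/2$. Its value at $\tau$ is at most the Poisson average
of its boundary values. The boundary points are
$\tau_\alpha=\tau+(\alpha-i)\tau_2/2$ with real $\alpha$. By (\ref{eps}) we have
$\pi d_0\tau_2/L=h/(2\eps)$, and so
\beq
\log\|\Pi_hc(\tau)\|\le-\frac h{2\eps}
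+\int_{-\infty}^\infty\log\|c(\tau_\alpha)\|\,\frac{d\alpha}{\pi(1+\alpha^2)} .
\label{poisson}
\eeq

The hyperbolic geodesic from $\tau$ to $\tau_\alpha$ stays at height at least
$\tau_2/2\ge1/(2L)$, so (\ref{lip}) applies along it. Its length $r_\alpha$
satisfies $\cosh r_\alpha=(5+\alpha^2)/4$. Therefore
$$
\int\frac{r_\alpha\,d\alpha}{\pi(1+\alpha^2)}
\le\int\log\frac{5+\alpha^2}2\,\frac{d\alpha}{\pi(1+\alpha^2)}
=\log(3+\sqrt5)<\frac53 .
$$
The integral in (\ref{poisson}) is thus at most $\log\|c(\tau)\|+10\,s(s+p)N$,
and we arrive at
\beq
\frac{\|\Pi_hc(\tau)\|^2}{\|c(\tau)\|^2}\le e^{A-h/\eps},
\qquad A=20\,s(s+p)\,N .
\label{tail}
\eeq
This bound holds for every superposition of patterns with $X(S)\le E$, whatever
cancellations occur between them. The path to the thin torus has infinite
hyperbolic length, but (\ref{poisson}) uses only paths of bounded average
length.

\subsection{Matching of the levels}

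The left hand side of (\ref{tail}) is the probability that $X>E+h$ in the state
$c(\tau)$. Integrating over $h$ we get
$$
\langle X\rangle\le E+\int_0^\infty\min\big(1,e^{A-h/\eps}\big)\,dh
=E+(A+1)\,\eps .
$$
Take $E=R_k$. By (\ref{iso}), the sum of the spaces $\cZ_S$ with $X(S)\le R_k$
has dimension at least $k$. By (\ref{smear}), every normalized state in this sum
satisfies
$$
\langle\hat V\rangle\le R_k+(A+1+N/4)\,\eps\le R_k+\delta ,
$$
where we used $s(s+p)\ge2$. The minimax principle gives $E_k\le R_k+\delta$.

Replacing $f$ by $-f$ changes the signs in both lists and reverses their order.
The lists have the same length by (\ref{dim}) and (\ref{count}), so the same
argument gives $E_k\ge R_k-\delta$. This proves (\ref{main}).

For a normalized $\Psi\in\cZ_S$ we can apply (\ref{tail}) both to $f$, with
$E=X(S)$, and to $-f$. The probability that $|X-X(S)|>h$ is then at most
$2e^{A-h/\eps}$. This is the tail of $\eps(A+\log2+{\sf e})$, where ${\sf e}$ is
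an exponential random variable of mean one. Hence
$$
\|(X-X(S))\Psi\|\le(A+\log2+\sqrt2)\,\eps .
$$
We apply $P$ and use (\ref{smear}). Since $\log2+\sqrt2+N/4\le2s(s+p)N$, this
proves (\ref{joint}).

\subsection{On the size of the error}

Consider the Hamiltonian of \cite{gkk}, that is $p=1$ and $f=2\cos2\pi y$. With
$\nu=N/L\le1/m$ the bound reads
\beq
|E_k-R_k|\le\frac{88\pi\,m(m-1)\,\nu}{\tau_2}\le\frac{88\pi\,(m-1)}{\tau_2}.
\eeq
The extreme Ruijsenaars levels come from the closely packed patterns. At large
$L$ they are asymptotic to $\pm\frac{2L}{\pi m}\sin\pi m\nu$. For fixed $\tau$
and $0<\nu<1/m$, every level is therefore given with an accuracy $O(1/N)$
relative to the width of the spectrum.

We have not tried to optimize the constant, but the order $N\eps$ cannot be
improved uniformly in $f$. For $N=1$ and $f=\cos2\pi y$ the levels are
$E_k=e^{-\eps/4}R_k$.

For an example with many electrons take $p=1$, $\tau=i$ and a positive integer
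$n$. Put $r=6mn$, $L=r^2$, $N=rn$ and $f=\cos2\pi ry$, so that $\eps=2\pi$. The
Gaussian average multiplies $f$ by $e^{-\pi/2}$, so the top Hall level is at most
$Ne^{-\pi/2}$. The pattern $\{jr+lm:\ 0\le j<r,\ 0\le l<n\}$ has $X(S)\ge N/2$.
The top levels thus differ by more than $N\eps/22$, for arbitrarily large $N$.

\section{Discussion}

We have shown that the Ruijsenaars model reproduces the whole spectrum of the
Laughlin liquid on the torus in a potential varying in one direction. The error
is at most a constant times $\ell^2\max|V''|$ per electron. This carries out the
comparison proposed in \cite{gkk}, for all the commuting Hamiltonians at once.
It also explains why a nonunitary map of states can give the right spectrum: a
distortion $e^{O(N)}$ of the norm moves the levels only by $O(N\eps)$.

Since every level moves by at most $\delta$, the free energies satisfy
$$
\Big|\,T\log{\rm Tr}_{\cZ}\,e^{-\hat V/T}
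-T\log\sum_Sg(S)\,e^{-X(S)/T}\Big|\le\delta
$$
at every temperature $T$. For $p=1$ the second sum is the partition function of
an ideal gas with exclusion statistics $m$ \cite{excl}. Exclusion statistics
thus gives the thermodynamics of the inhomogeneous liquid as well as the number
of its states. The map (\ref{iso}) commutes with the total momentum $\sum n_i$
modulo $L$ and with the $U(p)$ rotations of the layers. Therefore (\ref{main})
also holds separately in each symmetry sector.

Several questions remain open. A potential depending on both coordinates
corresponds to noncommuting Wilson loops of the dual gauge theory, and our
argument does not cover it. When the number of quasiholes stays bounded, $\delta$
is not small compared with the width of the spectrum, and a finer estimate is
needed. For $p>1$ we have treated the multilayer realization of the Jain $K$
matrix, and we make no claim about the projected composite fermion states in a
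single layer. It would be interesting to obtain the multiplicities (\ref{mult})
from a Chern--Simons theory with several Wilson lines, and to relate them to the
brane configurations of \cite{gkk}.

\end{document}
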